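\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\ensuremath{\mathcal{A}}}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\Cpmu}{C_{p,\mu}}
\newcommand{\uH}{\overline{H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short proof of the characterization of removable sets
for bounded \A-harmonic and quasiharmonic functions on weighted $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
A.~Bj\"orn determined which relatively closed sets are removable for
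bounded \A-harmonic and bounded quasiharmonic functions on $\R^n$,
$n\ge2$, with a $p$-admissible weight. We give a short proof of his
theorem. The necessity part, originally split into five cases, is
obtained from a single Perron solution, whose boundary data are continuous
but not H\"older continuous at one regular point. The sufficiency part
is obtained from a truncation argument and Harnack's inequality.}

\medskip
\noindent{\small\emph{Key words and phrases}:
\A-harmonic function, H\"older continuity, Kellogg property,
$p$-admissible weight, $p$-parabolic, quasiharmonic function,
removable singularity.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31C45; Secondary: 35J92.}

\section{Introduction}

Let $1<p<\infty$ and let $d\mu=w\,dx$, where $w$ is a $p$-admissible
weight on $\R^n$. The starting point for the study of removable
singularities is the following classical fact, in which $\Cpmu$ is the
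Sobolev capacity. The other notions are recalled in
Section~\ref{sect-prelim}.

\begin{thm}\label{thm-zero}
Let $F$ be a relatively closed subset of an open set $V\subset\R^n$, with
$\Cpmu(F)=0$. Then bounded \A-harmonic functions in $V\setm F$ extend to
bounded \A-harmonic functions in $V$, and bounded $Q$-quasiharmonic
functions in $V\setm F$ extend to bounded $Q$-quasiharmonic functions
in~$V$.
\end{thm}

The first statement is Theorem~7.36 in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}, and has its origin in
Serrin~\cite{Serrin}. The second one is Theorem~6.2 in
Bj\"orn~\cite{B06}.

Converse results for compact sets, under restrictions on $p$ or $V$, can
be found in Heinonen--Kilpel\"ainen~\cite[Remark~4.8]{HK} and in the
discussion following Theorem~7.36 in~\cite{HKM}. The general problem was
solved by Bj\"orn~\cite{B21}, who found that for $n\ge2$ there is exactly
one type of removable set with positive capacity.

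To state his results, let $\Om\subset\R^n$ be a nonempty open set, let $E$
be a relatively closed subset of $\Om$ containing no component of $\Om$,
and put $G=\Om\setm E$. We call $E$ \emph{removable} for a class of bounded
functions in $G$ if each of them extends to a bounded function of the same
kind in $\Om$. Without a weight, the answer reads as follows.

\begin{thm}[{\cite[Theorem~1.2]{B21}}]\label{thm-unweighted}
Let $n\ge2$ and $w\equiv1$. If $p\le n$, then $E$ is removable for bounded
\A-harmonic functions in $G$ exactly when it has zero capacity. If $p>n$,
then it is removable exactly when it is empty, or consists of one point
and $\Om=\R^n$.
\end{thm}

This is a special case of the main theorem in~\cite{B21}, which is the
equivalence of \ref{m-A}--\ref{m-cap} below, together with the statement
about $Q$. We have added condition~\ref{m-weak}, since it is all that the
proof of necessity uses.

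\begin{thm}[{\cite[Theorem~1.3]{B21}}]\label{thm-main}
For $n\ge2$ and every $p$-admissible weight, these conditions are
equivalent\/\textup:
\begin{enumerate}
\item\label{m-A}
$E$ is removable for bounded \A-harmonic functions in $G$.
\item\label{m-Q}
$E$ is removable for bounded quasiharmonic functions in $G$.
\item\label{m-cap}
$\Cpmu(E)=0$, or else, for some $x_0\in E$,
\begin{equation}\label{eq-exc}
\Cpmu(E\setm\{x_0\})=\Cpmu(\R^n\setm\Om)=0
\quad\text{and}\quad
(\R^n,\mu)\text{ is $p$-parabolic}.
\end{equation}
\item\label{m-weak}
Each bounded \A-harmonic function in $G$ has a quasiharmonic, possibly
unbounded, extension to $\Om$.
\end{enumerate}
When they hold, bounded $Q$-quasiharmonic functions in $G$ have bounded
$Q$-quasiharmonic extensions to $\Om$, with the same $Q$.
\end{thm}

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm-main}. In~\cite{B21}, nonremovability is shown separately
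when $E$ has interior points, when $E$ separates a component of $\Om$, and
in three further cases, according to whether $\R^n\setm\Om$, a second part
of $E$, or the point at infinity is responsible for it. The first case is
the most laborious one and uses discontinuous boundary data built along a
sequence of disjoint balls.

We replace all five cases by one function. Take a regular boundary point
$x_0\in E$ of $G$ and solve the Dirichlet problem in $G$ with the data
\begin{equation}\label{eq-f}
f(x)=\frac{1}{\log(e+1/|x-x_0|)},\qquad f(x_0)=0,\qquad f(\infty)=1.
\end{equation}
A quasiharmonic extension of the solution is H\"older continuous at $x_0$,
while $f$ is not. This forces $x_0$ to be isolated among the regular
points, and the minimum principle then leads directly to~\eqref{eq-exc}.

Sufficiency rests, as in~\cite{B21}, on a Liouville theorem in
$\R^n\setm\{x_0\}$. There it is deduced from the existence of limits at
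$x_0$ and $\infty$, followed by a comparison with the solution of a
condenser problem between two level sets. Our proof needs neither of these
steps.

Several ingredients are shared with~\cite{B21}: the reduction to the
punctured space, Harnack's inequality along spheres, the combination of
the Kellogg property with the fact that sets of zero capacity do not
separate, and the use of the minimum principle at a regular point. The
main new point is the choice \eqref{eq-f} and the use of H\"older
continuity. The background results that we quote are those quoted
in~\cite{B21}, together with H\"older continuity, and no result proved
in~\cite{B21} is used.

The closest later work is Bj\"orn--Bj\"orn~\cite{BB26}, where
\emph{compact} removable sets for bounded $p$-harmonic and quasiharmonic
functions are characterized in metric spaces under local assumptions. That
characterization fails for noncompact closed sets in such spaces, and does
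not contain Theorem~\ref{thm-main}. Theorem~1.8 in~\cite{BB26} is a
Liouville theorem for quasisuperharmonic functions, proved directly from
the definition of $p$-parabolicity. The first half of our proof of
Lemma~\ref{lem-Liouville} is a standard truncation argument in the same
spirit, and we claim no novelty for it.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{In the rest of the note $n\ge2$, and $p$, $\mu$, $\Om$, $E$ and $G$
are as in the introduction. The mapping \A\ is fixed and satisfies the
structure conditions \textup{(3.3)--(3.7)} in~\textup{\cite{HKM}}.}

\medskip

Our terminology is that of~\cite{HKM}. The capacity $\Cpmu$ is monotone
and countably subadditive, and sets of zero capacity have zero measure,
hence empty interior. Moreover, \emph{if $D$ is open and connected and
$F\subset D$ is relatively closed with $\Cpmu(F)=0$, then $D\setm F$ is
connected}. See \cite[Chapter~2]{HKM} and \cite[Lemma~4.6]{BBbook}.

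\begin{deff}
Let $V$ be open and $Q\ge1$. A continuous function
$u\in H^{1,p}_{\rm loc}(V,\mu)$ is \emph{\A-harmonic} if it solves
$\operatorname{div}\A(x,\nabla u)=0$ weakly. It is
\emph{$Q$-quasiharmonic} if
\begin{equation}\label{eq-qmin}
\int_{\phi\ne0}|\nabla u|^p\,d\mu
\le Q\int_{\phi\ne0}|\nabla(u-\phi)|^p\,d\mu
\quad\text{for all }\phi\in H^{1,p}_0(V,\mu),
\end{equation}
and \emph{quasiharmonic} if this holds for some $Q$.
\end{deff}

Every \A-harmonic function is quasiharmonic, see
\cite[Section~3.13]{HKM}. If $u$ is $Q$-quasiharmonic, then so is $au+b$
for $a,b\in\R$. The next result is due to
Kinnunen--Shanmugalingam~\cite[Corollary~7.3]{KS}.

\begin{thm}[Harnack's inequality]\label{thm-Harnack}
There are $C,\lambda>1$, depending only on $Q$, $p$ and $\mu$, such that
$\sup_B u\le C\inf_B u$ whenever $B$ is a ball and $u\ge0$ is
$Q$-quasiharmonic in $\lambda B$.
\end{thm}

We need two of its usual consequences, both also found in~\cite{KS}.
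The first is the \emph{strong minimum principle}: a nonnegative
quasiharmonic function in a connected open set vanishes identically if it
vanishes at one point. The second is that quasiharmonic functions are
\emph{locally H\"older continuous}. (Apply Theorem~\ref{thm-Harnack} to
$u-\inf_{\lambda B}u$ to get $\osc_B u\le(1-1/C)\osc_{\lambda B}u$, and
iterate.)

\begin{deff}
We say that $(\R^n,\mu)$ is \emph{$p$-parabolic} if
$\operatorname{cap}_{p,\mu}(B,\R^n)=0$ for every ball $B$. Equivalently,
for every ball $B$,
\begin{equation}\label{eq-par}
\inf_\eta\int_{\R^n}|\nabla\eta|^p\,d\mu=0,
\end{equation}
where $\eta$ ranges over the compactly supported Lipschitz functions with
$0\le\eta\le1$ and $\eta=1$ in $B$.
\end{deff}

For an open set $V$, let $\bdy^*V=\bdy V\cup\{\infty\}$ if $V$ is
unbounded, and $\bdy^*V=\bdy V$ otherwise. If $f\in C(\bdy^*G)$, then the
upper Perron solution $\uH_Gf$ is \A-harmonic in $G$ and takes its values
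in $[\min f,\max f]$, see \cite[Chapter~9]{HKM}. A point $y\in\bdy^*G$ is
\emph{regular} if
\[
\lim_{G\ni x\to y}\uH_Gf(x)=f(y)\quad\text{for all }f\in C(\bdy^*G).
\]
Regularity will always refer to the set $G$. We use the following two
facts, see \cite[Theorem~9.11]{HKM} for the first and
\cite[Theorems~9.8 and~9.22]{HKM} for the second.

\begin{thm}\label{thm-reg}
\leavevmode
\begin{enumerate}
\item\label{reg-Kellogg}
\textup{(The Kellogg property)}
The points in $\bdy G$ which are not regular form a set of zero capacity.
\item\label{reg-infty}
If $G$ is unbounded and $(\R^n,\mu)$ is not $p$-parabolic, then $\infty$
is regular.
\end{enumerate}
\end{thm}

\section{The proofs; Theorems~\ref{thm-unweighted} and~\ref{thm-main}}

Sufficiency in Theorem~\ref{thm-main} will follow from
Lemma~\ref{lem-Liouville}, and necessity from Proposition~\ref{prop-nec}.
The two parts are independent of each other.

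\begin{lem}\label{lem-Liouville}
If $(\R^n,\mu)$ is $p$-parabolic and $x_0\in\R^n$, then every bounded
quasiharmonic function $u$ in $\R^n\setm\{x_0\}$ is constant.
\end{lem}

\begin{proof}
Place the origin at $x_0$ and normalize $u$ so that $\inf u=0$ and
$u\le1$. Let $r>0$, $S=\{x:|x|=r\}$ and $D=\{x:|x|>r\}$. We first show
that
\begin{equation}\label{eq-max}
\min_S u\le u\le\max_S u\quad\text{in }D.
\end{equation}
Take $k>\max_S u$, a ball $B$ and a function $\eta$ as in~\eqref{eq-par}.
The function $\phi=(u+\eta-1-k)_+$ on $D$ vanishes near $S$ and outside
the support of $\eta$, so $\phi\in H^{1,p}_0(D,\mu)$. We have
$\phi=(u-k)_+$ in $D\cap B$, and $u-\phi=1+k-\eta$ where $\phi\ne0$.
Hence \eqref{eq-qmin} gives
\[
\int_{D\cap B}|\nabla(u-k)_+|^p\,d\mu
\le\int_{\phi\ne0}|\nabla u|^p\,d\mu
\le Q\int_{\R^n}|\nabla\eta|^p\,d\mu.
\]
By \eqref{eq-par}, the left-hand side is zero for every $B$. Thus
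$(u-k)_+$ is constant in the connected set $D$, and the constant is $0$
since $u<k$ near $S$. This proves the upper bound in \eqref{eq-max}. The
same argument for $1-u$ proves the lower bound.

The sphere $S$ is connected and can be covered by $N$ balls
$B(x,r/\lambda)$ with $x\in S$, where $N$ does not depend on $r$.
Theorem~\ref{thm-Harnack} applies in each of these balls, and so
$\max_S u\le C^N\min_S u$. Together with \eqref{eq-max}, this yields
$\sup_D u\le C^N\inf_D u$. Letting $r\to0$, we get
$\sup u\le C^N\inf u=0$.
\end{proof}

The following form of the Kellogg property will be used three times.

\begin{lem}\label{lem-Kellogg}
Let $V$ be $G$ or a component of $G$, and let $D$ be a connected open set
which meets $V$. If $D\cap\bdy V$ contains no regular point, then
$\Cpmu(D\setm V)=0$. In particular, $D\subset\overline{V}$.
\end{lem}

\begin{proof}
As $\bdy V\subset\bdy G$, Theorem~\ref{thm-reg}\,\ref{reg-Kellogg} gives
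$\Cpmu(D\cap\bdy V)=0$. Therefore $D\setm\bdy V$ is connected. It meets
$V$ but not $\bdy V$, and so lies in $V$. Thus
$D\setm V\subset D\cap\bdy V$.
\end{proof}

The function $f$ in \eqref{eq-f} is continuous on $\R^n\cup\{\infty\}$,
satisfies $0\le f\le1$ and vanishes only at $x_0$. Moreover,
\begin{equation}\label{eq-slow}
\lim_{x\to x_0}\frac{f(x)}{|x-x_0|^\alpha}=\infty
\quad\text{for every }\alpha>0.
\end{equation}

\begin{prop}\label{prop-nec}
Let $x_0\in E\cap\bdy G$ be regular and let $f$ be given by
\eqref{eq-f}. If $u=\uH_Gf$ has a quasiharmonic extension $U$ to $\Om$,
then \eqref{eq-exc} holds.
\end{prop}

\begin{proof}
Since $U$ is continuous, $U=f$ at all regular points in $\Om$. In
particular, $U(x_0)=0$. By \eqref{eq-slow} and the H\"older continuity of
$U$, there is a ball $B\subset\Om$ centred at $x_0$ such that $U<f$ in
$B\setm\{x_0\}$. So $B\setm\{x_0\}$ contains no regular point. This set is
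connected, as $n\ge2$, and it meets $G$, as $x_0\in\bdy G$. By
Lemma~\ref{lem-Kellogg}, $B\subset\overline{G}$. Since $u\ge0$, it follows
that $U\ge0$ in $B$, and the strong minimum principle shows that $U\equiv0$
in $B$.

Let $V$ be a component of $G$ which meets $B$. By the strong minimum
principle again, $u\equiv0$ in $V$. Hence $f$ vanishes at each regular
point in $\bdy^*V$, that is,
\begin{equation}\label{eq-only}
\text{no point in }\bdy^*V\setm\{x_0\}\text{ is regular}.
\end{equation}
Lemma~\ref{lem-Kellogg}, with $D=\R^n\setm\{x_0\}$, now shows that
$D\setm V$ has zero capacity. This set contains both $E\setm\{x_0\}$ and
$\R^n\setm\Om$. Finally, $V$ is dense in $\R^n$, so $\infty\in\bdy^*V$.
By \eqref{eq-only}, $\infty$ is not regular, and thus $(\R^n,\mu)$ is
$p$-parabolic by Theorem~\ref{thm-reg}\,\ref{reg-infty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\ref{m-cap} $\Rightarrow$ \ref{m-A} and \ref{m-Q}, with $Q$ preserved.
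For $\Cpmu(E)=0$ this is Theorem~\ref{thm-zero}. If \eqref{eq-exc} holds,
then $G$ is obtained from $\R^n\setm\{x_0\}$ by removing a relatively
closed set of zero capacity. By Theorem~\ref{thm-zero} and
Lemma~\ref{lem-Liouville}, all bounded quasiharmonic functions in $G$,
including the \A-harmonic ones, are then constant. They extend to $\Om$ as
constants.

\ref{m-A} or \ref{m-Q} $\Rightarrow$ \ref{m-weak}.
This holds because \A-harmonic functions are quasiharmonic.

\ref{m-weak} $\Rightarrow$ \ref{m-cap}.
If $E$ contains a regular point $x_0$, then \eqref{eq-exc} follows from
Proposition~\ref{prop-nec}. Otherwise, apply Lemma~\ref{lem-Kellogg} with
$V=G$ and a component $D$ of $\Om$. This is possible since $D$ meets $G$
and $D\cap\bdy G\subset E$. We get $\Cpmu(D\cap E)=0$ for each of the
countably many components $D$, and so $\Cpmu(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unweighted}]
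For $p\le n$, points have zero capacity, so \eqref{eq-exc} implies that
$E$ has zero capacity. For $p>n$, only the empty set has zero capacity and
$\R^n$ is $p$-parabolic, so \eqref{eq-exc} means that $E=\{x_0\}$ and
$\Om=\R^n$. It remains to apply Theorem~\ref{thm-main}.
\end{proof}

\end{document}
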